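\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\M{\mathcal M}
\def\CD{\mathcal D}
\def\O{\mathcal O}
\def\Om{\Omega}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\wdtl{\widetilde}
\def\ord{\operatorname{ord}}
\begin{document}

\title[Kobayashi--Royden pseudometric and Lempert function]
{Kobayashi--Royden pseudometric and Lempert function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolov and Pflug showed that the derivative of the Lempert function of the
spectral ball can be smaller than the Kobayashi--Royden pseudometric. We
derive their result from the argument principle and the Jordan normal form.
We also find the same phenomenon, in a stronger form, in $\C^3$.
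\end{abstract}
\maketitle

Throughout, $\D$ stands for the open unit disc. The Lempert function and the
Kobayashi--Royden pseudometric of a domain $D\subset\C^n$ are
$$\aligned
l_D(z,w)&=\inf\{|\alpha|:\phi\in\O(\D,D),\ \phi(0)=z,\ \phi(\alpha)=w\},\\
\kappa_D(z;X)&=\inf\{|\alpha|:\phi\in\O(\D,D),\ \phi(0)=z,\ \alpha\phi'(0)=X\}.
\endaligned$$

M.-Y.~Pang \cite{Pang} proved that on a taut domain $\kappa_D$ is recovered
from $l_D$ by differentiation. For an arbitrary domain put
$$\aligned
\wdtl\CD l_D(z;X)&:=\limsup_{t\to0}\frac{l_D(z,z+tX)}{|t|},\\
\CD l_D(z;X)&:=\limsup_{t\to0,\,z'\to z,\,X'\to X}\frac{l_D(z',z'+tX')}{|t|},
\endaligned$$
where $t\in\C^\ast:=\C\setminus\{0\}$. According to \cite{NP1}, one always has
\begin{equation}\label{ineq}
\wdtl\CD l_D\le\CD l_D\le\kappa_D.
\end{equation}
N.~Nikolov and P.~Pflug \cite{NP2} found a pseudoconvex domain with
$\wdtl\CD l_D\neq\kappa_D$. Our purpose is to prove their result more simply.
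\smallskip

Let $\M_3$ be the space of complex $3\times3$ matrices and $E$ the unit
matrix. The \textit{spectral ball} $\Om_3\subset\M_3$ is the pseudoconvex
domain formed by the matrices of spectral radius less than $1$. Its traceless
elements form a domain $\wdtl\Om_3\subset\C^8$. With $\omega:=e^{2\pi i/3}$
and $t\in\C$, let
$$A:=\begin{pmatrix}0&0&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
B_t:=\begin{pmatrix}1&0&0\\0&\omega&0\\0&3t&\omega^2\end{pmatrix},\qquad B:=B_0.$$
The main result of \cite{NP2} reads as follows.

\begin{proposition}\label{main}
{\rm(a)} $\kappa_{\Om_3}(A;B)=1$, whereas $\wdtl\CD l_{\Om_3}(A;B)=0$.

{\rm(b)} If $\C^\ast\ni t_j\to0$, $\M_3\ni C_j=(c^j_{kl})\to B$, and
$\liminf_{j\to\infty}|c^j_{32}/t_j-3|>0$, then
$$\lim_{j\to\infty}\frac{l_{\Om_3}(A,A+t_jC_j)}{|t_j|}=0.$$
\end{proposition}

Part (a) holds for $\wdtl\Om_3$ as well (a remark of P.~J.~Thomas, see
\cite{NP2}), because the discs constructed below are traceless whenever the
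$C_j$ are.

In \cite{NP2} (see also \cite[Section 2.10]{Nik}) both parts are transferred
to the symmetrized three-disc. The lower bound for $\kappa_{\Om_3}(A;B)$ is
deduced there from (\ref{ineq}) and an asymptotic estimate of $l_{\Om_3}$. That
estimate uses a normal family argument and the plurisubharmonicity of a
Minkowski function. The positivity of $\kappa_{\Om_3}(A;B)$, without its value,
had been obtained in \cite[Section 3]{NT1} by normalizing $B$ and applying the
Cauchy inequalities. Here the exact value comes from a single observation: a
certain determinant has only three zeros, while a better disc would give it
four.

For (b) we show that $A+t_jC_j$ is similar to a matrix at distance $o(t_j)$
from $A$, so that a straight disc suffices. The companion-type matrix and the
conjugation by exponentials used for this are taken from the proof of
\cite[Lemma 3]{NP2}, which goes back to \cite[Proposition 4.1]{TT}. No lifting
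lemma is needed, and two $2\times2$ minors replace the discussion of minimal
polynomials.
\smallskip

We add two examples; the proof of Proposition \ref{main} uses neither of them.
The first shows that the $\liminf$-condition in (b) cannot be dropped. It turns
the limit in \cite[Example 2]{NP2} into an identity.

\begin{example}\label{sharp}
Let $D=\Om_3$ or $D=\wdtl\Om_3$. Then $l_D(A,A+tB_t)=|t|$ for $0<|t|\le1/9$.
Consequently, by {\rm(\ref{ineq})}, $\CD l_D(A;B)=\kappa_D(A;B)=1$.
\end{example}

It is asked in \cite{NP2} whether examples exist in dimensions below $8$, and
whether $\CD l_D<\kappa_D$ can occur, as conjectured in \cite{NP1}. The second
example answers both questions.

\begin{example}\label{three}
For the pseudoconvex domain $G:=\{z\in\C^3:|z_1^3+z_2z_3|<1\}$ and
$e_1:=(1,0,0)$ one has $\kappa_G(0;e_1)=1$ and $\CD l_G(0;e_1)=0$.
\end{example}

This domain is an affine section of $\Om_3$: place $z_2$ and $z_3$ in the
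positions $(1,2)$ and $(3,1)$ of $A+z_1B$.
\smallskip

The only preparation we need is a matrix variant of Rouch\'e's theorem. Both it
and its homotopy proof are classical (compare \cite{GS}).

\begin{lemma}\label{count}
If $\psi\in\O(\D,\Om_3)$ and $|\gamma|<1$, then
$\det(\zeta E-\gamma\psi(\zeta))$ has exactly three zeros in $\D$, counted with
multiplicity.
\end{lemma}

\begin{proof}
Let $|\gamma|<r<1$ and $0\le s\le1$. The eigenvalues of $s\gamma\psi(\zeta)$
have modulus less than $r$, so $\det(\zeta E-s\gamma\psi(\zeta))\neq0$ for
$|\zeta|=r$. By the argument principle, the number of zeros of this function in
$r\D$ does not depend on $s$. For $s=0$ the function is $\zeta^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The second equality in (a) follows from (b) with $C_j=B$. We prove the first
one in Step 1, and (b) in Steps 2 and 3.
\smallskip

\textit{STEP 1.} The disc $\zeta\mapsto A+\zeta B$ gives
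$\kappa_{\Om_3}(A;B)\le1$. Conversely, let $\psi\in\O(\D,\Om_3)$, $\psi(0)=A$,
and $\alpha\psi'(0)=B$. Then
$$\zeta E-\alpha\psi(\zeta)=
\begin{pmatrix}0&0&0\\0&(1-\omega)\zeta&-\alpha\\0&0&(1-\omega^2)\zeta\end{pmatrix}
+O(\zeta^2).$$
The first row is $O(\zeta^2)$, and so is every $2\times2$ minor of the last two
rows. Hence the determinant is $O(\zeta^4)$, and Lemma \ref{count} forces
$|\alpha|\ge1$.
\smallskip

\textit{STEP 2.} We drop the index $j$, put $M:=A+tC$, and write
$$\det(\lambda E-M)=\lambda^3-a\lambda^2-b\lambda-c.$$
As polynomials in $(t,C)$, the coefficients $a$ and $b$ are divisible by $t$,
since $A$ is nilpotent. Moreover, $c=\det M$ is divisible by $t^2$, since two
rows of $M$ are divisible by $t$. For $C=B$ we have $(a,b,c)=(0,0,t^3)$, so the
polynomials $a/t$, $b/t$, $c/t^2$ vanish at $(0,B)$. Thus $a,b=o(t)$ and
$c=o(t^2)$ along our sequence. With $\eps:=\sqrt{|c|}+|t|^2>0$ we get
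$$N:=\begin{pmatrix}0&\eps&0\\0&0&1\\c/\eps&b&a\end{pmatrix}=A+o(t),$$
and $N$ has the same characteristic polynomial as $M$.

We claim that $M$ and $N$ are similar for large $j$. It is enough to see that
all their eigenspaces are one-dimensional, for then each eigenvalue has a single
Jordan block and the Jordan forms agree. For $N$ this is clear, as the upper
right $2\times2$ minor of $N-\lambda E$ equals $\eps$. Suppose that $M-t\mu E$
has rank at most one for infinitely many $j$, with some $\mu=\mu_j\in\C$.
The vanishing of its minors in rows $1,2$ and columns $1,3$, and in rows $2,3$
and columns $2,3$, gives along these $j$
$$\mu=c_{11}-\frac{tc_{13}c_{21}}{1+tc_{23}}\to1,$$
$$\frac{c_{32}}t=\frac{(c_{22}-\mu)(c_{33}-\mu)}{1+tc_{23}}
\to(\omega-1)(\omega^2-1)=3.$$
This contradicts the hypothesis and proves the claim.
\smallskip

\textit{STEP 3.} Every invertible matrix is an exponential, so $M=e^SNe^{-S}$
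for some $S\in\M_3$. Fix $\delta>0$ such that $\Om_3$ contains the ball of
radius $\delta$ about $A$, and put $\alpha:=\|N-A\|/\delta=o(t)$. For large $j$
we have $0<\alpha<1$, and
$$\psi(\zeta):=e^{\zeta S/\alpha}\Big(A+\frac\zeta\alpha(N-A)\Big)e^{-\zeta S/\alpha}$$
maps $\D$ into $\Om_3$, with $\psi(0)=A$ and $\psi(\alpha)=M$. Therefore
$l_{\Om_3}(A,M)\le\alpha=o(t)$.
\end{proof}

We turn to the two examples.

\begin{proof}[Proof of Example \ref{sharp}]
The traceless matrix $A+\zeta B_{(\zeta+3t)/4}$ has the eigenvalues $\zeta$ and
$(-\zeta\pm3\sqrt{t\zeta})/2$, which lie in $\D$ for $\zeta\in\D$. It equals
$A$ at $\zeta=0$ and $A+tB_t$ at $\zeta=t$. So $l_D(A,A+tB_t)\le|t|$.

Suppose now that $\psi\in\O(\D,D)$, $\psi(0)=A$, $\psi(\alpha)=A+tB_t$, and
$0<|\alpha|<|t|$. Put $\gamma:=\alpha/t$. The values of
$\zeta E-\gamma\psi(\zeta)$ at $0$ and at $\alpha$ are
$$-\gamma A\qquad\text{and}\qquad
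\gamma\begin{pmatrix}0&0&0\\0&(1-\omega)t&-1\\0&-3t^2&(1-\omega^2)t\end{pmatrix}.$$
Both have rank one. At a matrix of rank one the determinant vanishes together
with its partial derivatives, which are $2\times2$ minors up to sign. So
$\det(\zeta E-\gamma\psi(\zeta))$ has two multiple zeros, contrary to Lemma
\ref{count}.
\end{proof}

\begin{proof}[Proof of Example \ref{three}]
Put $f(z):=z_1^3+z_2z_3$. The pseudoconvex open set $G=\{|f|<1\}$ is connected,
since $f(s^2z_1,s^3z_2,s^3z_3)=s^6f(z)$. If $\phi\in\O(\D,G)$, $\phi(0)=0$, and
$\alpha\phi'(0)=e_1$, then $f(\phi(\zeta))=\zeta^3/\alpha^3+O(\zeta^4)$. So
$|\alpha|\ge1$ by the Cauchy inequality, with equality for
$\phi(\zeta)=\zeta e_1$. Thus $\kappa_G(0;e_1)=1$.

Now let $w=z+tX$, where $z\to0$, $\C^\ast\ni t\to0$, and $X\to e_1$. We have to
show that $l_G(z,w)=o(t)$. As $l_G$ is symmetric, we may assume that $w\neq0$.
Put $m:=1$ if $z\neq0$, and $m:=2$ if $z=0$. Then $d:=f(w)-f(z)=o(t^m)$, because
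$f'(0)=0$ and $f(tX)=t^3X_1^3+t^2X_2X_3$. Set
$$\alpha:=(2|d|)^{1/m}+|t|^2=o(t),\qquad g(\zeta):=f(z)+d\,(\zeta/\alpha)^m.$$
Eventually $\alpha<1$ and $|g|<1$ on $\D$. So it suffices to find an entire map
$\phi$ with $f\circ\phi=g$, $\phi(0)=z$, and $\phi(\alpha)=w$. We do this by
division, in the manner of the liftings in \cite{NPT}.

Choose a nonconstant polynomial $\phi_1$ with $\phi_1(0)=z_1$ and
$\phi_1(\alpha)=w_1$ such that $h:=g-\phi_1^3$ satisfies
$$h'(0)=0\ \text{ if }z_2=z_3=0,\qquad h'(\alpha)=0\ \text{ if }w_2=w_3=0.$$
These conditions merely prescribe $\phi_1'(0)$ and $\phi_1'(\alpha)$, except
when $z=0$, in which case the first one holds automatically. We have
$h(0)=z_2z_3$ and $h(\alpha)=w_2w_3$, and $h\not\equiv0$ because $\deg g\le2$.
Let
$$\phi_2(\zeta):=\zeta^p(\zeta-\alpha)^qe^{u(\zeta)},\qquad\phi_3:=h/\phi_2,$$
where $u$ is an affine function,
$$p:=\begin{cases}0&\text{if }z_2\neq0,\\
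\ord_0h&\text{if }z_2=0\neq z_3,\\
1&\text{if }z_2=z_3=0,\end{cases}$$
and $q$ is defined likewise from $w$ and $\ord_\alpha h$. Then
$\phi:=(\phi_1,\phi_2,\phi_3)$ is entire and $f\circ\phi=g$. Choose $u(0)$ so
that $\phi_2(0)=z_2$ in the first case and $\phi_3(0)=z_3$ in the second; in the
third case any value will do. In each case $\phi(0)=z$. The corresponding choice
of $u(\alpha)$ gives $\phi(\alpha)=w$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GS} I.~C.~Gohberg, E.~I.~Sigal, \textit{An operator generalization of
the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. 13
(1971), 603--625.

\bibitem{Nik} N.~Nikolov, \textit{Invariant functions and metrics in complex
analysis}, arXiv:1109.1586.

\bibitem{NP1} N.~Nikolov, P.~Pflug, \textit{On the derivatives of the Lempert
functions}, arXiv:0801.2892.

\bibitem{NP2} N.~Nikolov, P.~Pflug, \textit{Kobayashi-Royden pseudometric vs.
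Lempert function}, arXiv:0911.5071.

\bibitem{NPT} N.~Nikolov, P.~Pflug, P.~J.~Thomas, \textit{Spectral
Nevanlinna-Pick and Carath\'eodory-Fej\'er problems for $n\le3$},
arXiv:1002.1706.

\bibitem{NT1} N.~Nikolov, P.~J.~Thomas, \textit{On the zero set of the
Kobayashi--Royden pseudometric of the spectral unit ball}, Ann. Polon. Math. 93
(2008); arXiv:0706.0854.

\bibitem{Pang} M.-Y.~Pang, \textit{On infinitesimal behavior of the Kobayashi
distance}, Pacific J. Math. 162 (1994), 121--141.

\bibitem{TT} P.~J.~Thomas, N.~V.~Trao, \textit{Discontinuity of the Lempert
function of the spectral ball}, Proc. Amer. Math. Soc. 138 (2010), 2403--2412.

\end{thebibliography}

\noindent\textit{Note.} The multiple zero of the determinant at a matrix with a
two-dimensional eigenspace, used in the proof of Example \ref{sharp}, is a known
observation. It appears in \cite{NP2} and in the proof of Lemma 2 of N.~Nikolov,
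P.~J.~Thomas, \textit{Separate continuity of the Lempert function of the
spectral ball}, arXiv:0910.4299. There it yields a relation between derivatives;
here the zeros are counted.

\end{document}
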